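\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\C{\mathbb C}
\def\hc{\widehat{\mathbb C}}
\def\D{\mathbb D}
\def\J{\mathcal J}
\def\I{\mathcal I}
\def\Sp{\mathcal S}
\def\B{\mathcal B}
\def\LL{\mathcal L}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\title{Dimensions of escaping sets and Julia sets\\ of Speiser functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a transcendental meromorphic function with finitely many singular values, let $a$ be the Hausdorff dimension of the escaping set, $h$ the hyperbolic dimension and $p$ the packing dimension of the Julia set. We determine all possible triples $(a,h,p)$. Besides the obvious inequalities there are exactly two restrictions: $p=h$ whenever $h\le1$, and $a\le(2h-p)/(1+h-p)$. They require no assumption on the growth of the function or on its singular orbits. In particular, a Julia set of Hausdorff dimension at most one has the same packing dimension, which is false in the Eremenko--Lyubich class. The examples are obtained by quasiconformal surgery.
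\end{abstract}

\section{Introduction and main results}

This article concerns the size of the Julia set $\J(f)\subset\C$ and of the \emph{escaping set}
$$\I(f)=\{z\in\C:\ f^n(z)\text{ is defined for all $n$ and tends to }\infty\}$$
of a transcendental meromorphic function $f$, which may be entire. The basic theory can be found in \cite{Ber}. The function belongs to the \emph{Speiser class} $\Sp$ if it has only finitely many singular (that is, critical or asymptotic) values. It belongs to the \emph{Eremenko--Lyubich class} $\B$ if its finite singular values form a bounded set. In both classes $\I(f)\subset\J(f)$; see \cite{EL,RS}.

Four dimensions are commonly attached to $f$. Writing $\dim$ for Hausdorff dimension and $\dim_P$ for packing dimension, we put
$$a(f)=\dim\I(f),\qquad d(f)=\dim\J(f),\qquad p(f)=\dim_P\J(f).$$
The \emph{hyperbolic dimension} $h(f)$ is the supremum of $\dim X$ over the compact sets $X\subset\C$ such that $f(X)\subset X$ and $|(f^n)'|>1$ on $X$ for some $n$. It is positive by a theorem of Stallard \cite{St}. Thus for $f\in\B$,
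\begin{equation}\label{trivial}
0<h(f)\le d(f)\le p(f)\le2,\qquad 0\le a(f)\le d(f).
\end{equation}

For hyperbolic rational maps $h=d=p$. Transcendental maps behave differently: hyperbolic exponential maps have $a=d=p=2$ by McMullen \cite{McM}, but $h<2$ by Urba\'nski and Zdunik \cite{UZ}. Bergweiler and Kotus \cite{BK} showed that $a(f)$ takes every value in $[0,2]$ as $f$ ranges over $\B$. Aspenberg and Cui \cite{AC1,AC2}, who set out to compare the two classes in terms of dimension, proved the same for $\Sp$. Their result was strengthened in \cite[Theorem 1.4]{BC}.

\begin{thma}[Bergweiler, Cui]
If $0\le a\le d\le 2$ and $d>0$, then there is $f\in\Sp$ with $a(f)=a$ and $d(f)=d$.
\end{thma}

These results suggest that finiteness of the singular set puts no constraint on the dimensions. Some constraints are known under further hypotheses. For instance, if $f$ has a logarithmic singularity over $\infty$, then $p(f)=2$ by \cite[Theorem 1.4]{BRS} and $h(f)>1$ by \cite{BKZ1}. We show that there are two constraints which hold throughout the Speiser class, and that for the triple $(a,h,p)$ there are no others. Put
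$$\Phi(h,p)=\frac{2h-p}{1+h-p}.$$

\begin{theorem}\label{main}
A triple $(a,h,p)$ equals $(a(f),h(f),p(f))$ for some $f\in\Sp$ if and only if either
$$0<h=p\le1\ \text{ and }\ 0\le a\le h,\qquad\text{or}\qquad 1<h\le p\le2\ \text{ and }\ 0\le a\le\Phi(h,p).$$
\end{theorem}

In the second case $h\le\Phi(h,p)\le p$, and both inequalities are strict if $h<p<2$. For example, if $h(f)=5/4$ and $p(f)=3/2$, then the escaping set can have any dimension up to $4/3$, but no more. The necessity of the conditions is contained in the next two theorems.

\begin{theorem}\label{low}
Let $f\in\Sp$ and $h=h(f)\le1$. Then each bounded part of $\J(f)$ can be covered by $O(r^{-h})$ disks of radius $r$, as $r\to0$. In particular, $h(f)=d(f)=p(f)$.
\end{theorem}

In $\B$, by contrast, $d(f)$ can be arbitrarily small while $p(f)=2$; see Remark \ref{classB}. So the dimensions of Julia sets do distinguish the two classes. A threshold at dimension one was known to govern the geometric measures of parabolic rational maps \cite{DU} and of hyperbolic tangent maps \cite{Bar}. Theorem \ref{low} makes no assumption on the singular orbits.

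\begin{theorem}\label{ineq}
Let $f\in\Sp$ and $h(f)>1$. Then $a(f)\le\Phi(h(f),p(f))$.
\end{theorem}

Thus, if $h(f)<2$, the escaping set can exceed the hyperbolic dimension only if the packing dimension exceeds both by a definite amount: $p\ge h+(a-h)/(a-1)$. In the opposite direction we prescribe all four dimensions at once.

\begin{theorem}\label{real}
Let $1<h\le p\le2$, $\;h\le d\le\Phi(h,p)$ and $0\le a\le d$. Then there is $f\in\Sp$, with at most five critical values and no asymptotic values, such that
$$(a(f),h(f),d(f),p(f))=(a,h,d,p).$$
\end{theorem}

Together with Theorem \ref{main}, the following corollary describes how the escaping set is related to any two of the three dimensions of the Julia set.

\begin{corollary}\label{cor}
Let $0\le a\le d\le2$ and $d>0$.
\begin{itemize}
\item[$(1)$] The triple $(a,d,p)$ occurs in $\Sp$ if and only if $d=p\le1$ or $1<d\le p\le2$.
\item[$(2)$] The triple $(a,h,d)$ occurs in $\Sp$ if and only if $h=d\le1$ or $1<h\le d$.
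\end{itemize}
\end{corollary}

We do not know whether $d(f)\le\Phi(h(f),p(f))$ for every $f\in\Sp$ with $h(f)>1$. This is the only point missing from a description of all quadruples.

The proof of Theorem \ref{low} combines a Patterson--Sullivan measure with the partial fraction expansions of the iterates and with Tolsa's theorem on analytic capacity. Theorem \ref{ineq} balances two effects of a pole of high multiplicity. In the construction, the control of a surgery by logarithmic area follows \cite{AC1}, and the use of faces of high degree with movable critical values is borrowed from Bishop \cite{Bi2}. Bounding box dimension by a Poincar\'e series goes back to \cite{Bi1}.

\medskip
\noindent\emph{Structure of the article.} Section \ref{pre} collects the tools. Theorems \ref{low} and \ref{ineq} are proved in Section \ref{restr}. The functions of Theorem \ref{real} are built in Section \ref{constr}. Their dimensions are computed in Section \ref{dims}, which ends with the proofs of Theorem \ref{main} and Corollary \ref{cor}.

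\section{Some preliminaries}\label{pre}

We write $D(z,r)$ for Euclidean disks, $\D=D(0,1)$, and $dA$ for area. The chordal metric is normalised to be at most the Euclidean one, and $f^*(z)=|f'(z)|(1+|z|^2)/(1+|f(z)|^2)$ is the derivative in this metric. The relation $A\lesssim B$ means $A\le CB$ for a constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

\medskip
\noindent\emph{Dimensions.} Let $\Delta$ be a closed disk on the sphere. Suppose that finitely many inverse branches $\psi_l$ of iterates of $f$ are univalent near $\Delta$ and map it onto disjoint subsets of its interior. Their limit set generates a compact invariant expanding set, so Bowen's formula gives
\begin{equation}\label{bowen}
\sum_l\Big(\min_\Delta\psi_l^*\Big)^{h(f)}\le1 .
\end{equation}
The images of a disk meeting $\J(f)$ under the iterates cover the plane, with at most two exceptions. Together with Baire's theorem, this shows that $p(f)$ is the infimum of the upper box dimensions of $\J(f)\cap D$ over all disks $D$ meeting $\J(f)$.

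The next result follows from \cite[Theorem A]{BKZ2}, which identifies the limit below with the supremum of the pressures of the hyperbolic subsets.

\begin{theorem}[Bara\'nski, Karpi\'nska, Zdunik]\label{pressure}
Let $f\in\Sp$. For all $w\in\C$ outside a set of Hausdorff dimension zero,
$$\lim_{n\to\infty}\frac1n\log\sum_{f^n(z)=w}(f^n)^*(z)^{-h(f)}\le0 .$$
\end{theorem}

We also need a special case of the main result of \cite{MU}.

\begin{theorem}[Mayer, Urba\'nski]\label{mu}
Let $f\in\B$ have finite order and only simple poles $z_k$, with residues $r_k$. If $\infty$ is not an asymptotic value, then $a(f)$ is the infimum of those $t>0$ for which $\sum_{z_k\ne0}(|r_k|/|z_k|^2)^t<\infty$.
\end{theorem}

\noindent\emph{A maximum principle.} Given $f\in\Sp$, fix $\varepsilon_0>0$ so small that every chordal disk $D$ of radius $\varepsilon_0$ has the following properties. It contains at most one singular value, it does not contain $f(\D)$, and it is disjoint from $\D$ if it contains $\infty$. We call such disks \emph{small}.

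\begin{lemma}\label{max}
Let $U\subset\C$ be the interior of a Jordan curve $\gamma$. Let $G$ be meromorphic near $\overline U$ and finite on $\gamma$, and suppose that $f(G(\gamma))$ lies in a small disk $D$. If $G(U)$ omits $\infty$ or is disjoint from $\D$, then $G$ has no pole in $U$ and $f(G(U))\subset D$.
\end{lemma}

\begin{proof}
The component $V$ of $f^{-1}(D)$ containing $G(\gamma)$ is simply connected, since $f$ is transcendental and $D$ contains at most one singular value. So $\hc\setminus V$ is connected, and by the argument principle $G$ takes all values in this set equally often in $U$. The set contains $\infty$ and a point of $\D$, one of which is omitted. Hence $G(U)\subset V$.
\end{proof}

It follows that there is $K>1$ such that
\begin{equation}\label{perfect}
\J(f)\cap\{r<|z|<Kr\}\ne\emptyset\qquad\text{for all large }r.
\end{equation}
Otherwise there are $r_n\to\infty$ such that the functions $f(r_nz)$ omit $\J(f)$ on annuli exhausting $\C\setminus\{0\}$. By the theorems of Montel and Picard, a subsequence tends to a constant. Lemma \ref{max} with $G(z)=z$ then puts $f(\D)$ in a small disk, which is impossible.

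\medskip
\noindent\emph{Cauchy transforms.} We use Tolsa's theorem in the following form.

\begin{theorem}[Tolsa]\label{tolsa}
Let $X\subset\C$ be a continuum and $\nu$ a finite complex measure. Suppose that $|\int d\nu(\zeta)/(z-\zeta)|\ge\lambda$ for all $z\in X$ outside a countable set which contains $X\cap\operatorname{supp}\nu$. Then $\diam X\le C\|\nu\|/\lambda$, with an absolute constant $C$.
\end{theorem}

Indeed, $X$ has analytic capacity at least $\diam X/4$. By \cite{T1} it therefore carries a measure $\omega$ of mass $\gtrsim\diam X$, with $\omega(D(z,r))\le r$, for which the truncated Cauchy transforms have norm at most one on $L^2(\omega)$. For such a measure, the set where a truncated Cauchy transform of $\nu$ exceeds $\lambda/2$ has $\omega$-measure $\lesssim\|\nu\|/\lambda$, uniformly in the truncation; see \cite{NTV} or \cite[Chapter 2]{T2}. Since $\omega$ has no atoms, Fatou's lemma gives the claim.

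\medskip
\noindent\emph{Distortion.} Koebe's theorems will be used freely, together with two further estimates.

\begin{lemma}\label{arc}
Let $\Psi:\D\to\C$ be univalent with $\Psi(0)=0$ and $\Psi'(0)=1$. If $\alpha\subset\D$ is an arc with $\diam\alpha\gtrsim1$, then $\diam\Psi(\alpha)\gtrsim1$ and $\dist(0,\Psi(\alpha))\lesssim1$.
\end{lemma}

\begin{proof}
If $\alpha$ meets $D(0,1/2)$, use Koebe's theorem. Otherwise the curves in $\D$ joining $\alpha$ to $D(0,1/4)$ form a family of modulus $\gtrsim1$. The set $\Psi(D(0,1/4))$ has diameter $\lesssim 1$ and distance $\gtrsim1$ from $\Psi(\alpha)$. So the image family would have small modulus if $\Psi(\alpha)$ were very small or very far away.
\end{proof}

The second estimate is the modulus inequality behind the Teichm\"uller--Wittich--Belinskii theorem \cite[Chapter V, \S6]{LV}, combined with quasisymmetry.

\begin{lemma}\label{twb}
Let $\varphi:D(z,2R)\to\C$ be $K$-quasiconformal, and conformal outside a closed set $E$. For $0<r<R$,
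$$\left|\log\frac{\diam\varphi(D(z,R))}{\diam\varphi(D(z,r))}-\log\frac Rr\right|\le C_K\left(1+\int_{E\cap\{r<|\zeta-z|<R\}}\frac{dA(\zeta)}{|\zeta-z|^2}\right).$$
\end{lemma}

\section{Restrictions on the dimensions}\label{restr}

\subsection{Hyperbolic dimension at most one}

Let $f\in\Sp$ and $h=h(f)\le1$. For a function $u\ge0$ put
$$\LL u(w)=\sum_{f(z)=w}u(z)f^*(z)^{-h}.$$
Call $w\in\C$ \emph{regular} if it is not in the forward orbit of a singular value and $\LL^n1(w)<\infty$ for all $n$. Preimages of regular points are regular.

Choose a point $w_0$ as in Theorem \ref{pressure} which is not in a singular orbit. There is $n_0$ such that $\LL^n1(w_0)<\infty$ for $n\ge n_0$. For $s>0$ define a probability measure $\mu_s$, carried by regular points, by
$$\int u\,d\mu_s=c_s\sum_{n\ge n_0}e^{-ns}\LL^nu(w_0).$$
Then $\int\LL^nu\,d\mu_s\le e^{ns}\int u\,d\mu_s$. Let $\mu$ be a weak limit of $\mu_s$ on $\hc$ along a sequence $s\to0$. For continuous $u\ge0$ on $\hc$ and every $n$ we obtain
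\begin{equation}\label{PS}
\inf\{\LL^nu(w):\ w\text{ regular}\}\le\int u\,d\mu .
\end{equation}

Given $n$ and a regular point $w$, let $Z$ be the set of $z$ for which $f^n(z)=w$ or one of $f(z),\dots,f^n(z)$ is $\infty$. This set is closed and countable.

\begin{lemma}\label{pf}
If $w$ is regular and $z\notin Z$, then
$$\frac{(f^n)'(z)}{(f^n(z)-w)^2}=\sum_{f^n(\zeta)=w}\frac1{(f^n)'(\zeta)\,(z-\zeta)^2}.$$
\end{lemma}

\begin{proof}
Since $h\le1$ and $\LL^n1(w)<\infty$, the sum of $|(f^n)'(\zeta)|^{-1}(1+|\zeta|^2)^{-1}$ is finite. So the series converges absolutely, and by the chain rule and induction it suffices to treat $n=1$. Put
$$R(z)=\sum_{f(\zeta)=w}\frac1{f'(\zeta)}\left(\frac1{z-\zeta}+\frac1\zeta\right),$$
leaving out the summand $1/\zeta$ when $|\zeta|\le1$. For $|\zeta|>1$, the integral over $D(0,\rho)$ of the modulus of the bracket is $\lesssim\min(\rho^2/|\zeta|,\rho^3/|\zeta|^2)$. Dominated convergence gives $\int_{D(0,\rho)}|R|\,dA=o(\rho^3)$.

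Next choose a disk $D(w,2\delta)$ without singular values, and let $V$ be a component of $f^{-1}(D(w,\delta))$. By Koebe's theorem, $\int_V|f-w|^{-1}dA\lesssim\operatorname{area}V$. Moreover $\diam V\lesssim\dist(0,V)$ for all $V$ but at most one, since at most one inverse branch on $D(w,2\delta)$ takes the value $0$. Hence $\int_{D(0,\rho)}|f-w|^{-1}dA=O(\rho^2)$.

The entire function $1/(f-w)-R$ is therefore $o(|z|)$, and so it is constant. Differentiation gives the formula.
\end{proof}

Fix an integer $k>2/h$. For $x\in\C$ and $r>0$ define
$$u_{x,r}(\zeta)=\left(\frac{(1+|\zeta|^2)\,r^k}{(r+|\zeta-x|)^{k+1}}\right)^h,\qquad\theta(x,r)=\int u_{x,r}\,d\mu .$$
The function $u_{x,r}$ is continuous on $\hc$ and vanishes at $\infty$.

\begin{lemma}\label{loop}
There are $\eta,\kappa\in(0,1)$ with the following property. If $\theta(x,r)<\eta$, then for every $n\ge 1$ there is a Jordan curve $\gamma\subset\{\kappa r<|z-x|<r\}$ surrounding $x$, on which $f^n$ is defined, such that $f^n(\gamma)$ lies in a small disk.
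\end{lemma}

\begin{proof}
By \eqref{PS} there is a regular $w$ with $\LL^nu_{x,r}(w)<\eta$. The function $F=(1+\overline wf^n)/(f^n-w)$ differs from $f^n$ by a chordal isometry. Its residue $c_\zeta$ at $\zeta\in f^{-n}(w)$ has modulus $(1+|\zeta|^2)/(f^n)^*(\zeta)$. Since $h\le1$, we get
$$\sum_\zeta\frac{|c_\zeta|\,r^k}{(r+|\zeta-x|)^{k+1}}<\eta .$$
Let $S(z)=\sum_{|\zeta-x|<2r}c_\zeta/(z-\zeta)$. This is the Cauchy transform of a measure of total variation $\lesssim\eta r$. By Lemma \ref{pf}, the function $H=F-S$ extends holomorphically to $D(x,2r)$, and $|H^{(k)}|\lesssim\eta r^{-k}$ in $D(x,r)$. So there is a polynomial $P$ of degree less than $k$ with
$$|F-S-P|\lesssim\eta\qquad\text{on }D(x,r)\setminus Z.$$

The polynomial $P$ covers the sphere fewer than $k$ times. Hence on one of the annuli $\{\rho<|z-x|<4\rho\}$, where $\rho=4^{-i}r$ and $1\le i\le N$, it covers at most the fraction $k/N$ of the spherical area. Meromorphic functions on a fixed annulus whose spherical areas tend to zero form a normal family with constant limits. We can thus fix $N$, depending only on $k$ and $\varepsilon_0$, such that $P$ maps $A=\{2\rho\le|z-x|\le3\rho\}$ to a set of chordal diameter less than $\varepsilon_0/2$. Put $\kappa=4^{-N}$.

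If $\eta$ is small enough, Theorem \ref{tolsa} shows that no continuum in the compact set $A\cap(Z\cup\{|S|\ge\varepsilon_0/4\})$ joins the two boundary circles of $A$. So these circles are separated by a Jordan curve $\gamma\subset A$ which avoids this set. On $\gamma$ we have $|F-P|<\varepsilon_0/2$, again for small $\eta$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
We claim that there is $\eta_0>0$ such that
\begin{equation}\label{density}
\theta(x,r)\ge\eta_0\qquad\text{for all }x\in\J(f),\ r>0 .
\end{equation}
Suppose that $\theta(x,r)<\eta_0$. The restriction $\tilde\mu$ of $(1+|\zeta|^2)^h\,d\mu(\zeta)$ to $D(x,2r)$ has mass $\lesssim\eta_0r^h$. Consider the points $y$ such that $\tilde\mu(D(y,\rho))>\sqrt{\eta_0}\,\rho^h$ for some $\rho>0$. By Vitali's lemma they are covered by disks whose radii satisfy $\sum\rho_i^h\lesssim\sqrt{\eta_0}\,r^h$. As $h\le1$, we have $\sum\rho_i<r/4$ if $\eta_0$ is small. So there is a disk $\Delta=D(x,r')$, with $r/2<r'<r$, whose boundary contains none of these points.

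Let $y\in\Delta$ and $\rho=\dist(y,\partial\Delta)$. Then $\tilde\mu(D(y,2^i\rho))\lesssim\sqrt{\eta_0}\,(2^i\rho)^h$ for all $i\ge0$, and $u_{y,\rho}\lesssim u_{x,r}$ outside $D(x,2r)$. Summing over $i$ gives $\theta(y,\rho)\lesssim\sqrt{\eta_0}$. Also $\theta(y,\kappa\rho)\le\kappa^{-h}\theta(y,\rho)$. For small $\eta_0$, Lemma \ref{loop} therefore applies to both $(y,\rho)$ and $(y,\kappa\rho)$.

Suppose that some iterate has a pole $y\in\Delta$, and let $f^n$ be the first such iterate. Apply Lemma \ref{loop} to $(y,\rho)$ and $n$, and Lemma \ref{max} to $G=f^{n-1}$. This shows that $f^n(D(y,\kappa\rho))$ lies in a small disk. That disk contains $\infty$, so it is disjoint from $\D$. Now apply Lemma \ref{loop} to $(y,\kappa\rho)$ and $n+1$, and Lemma \ref{max} to $G=f^n$. It follows that $y$ is not a pole of $f^n$, a contradiction.

Hence all iterates are holomorphic in $\Delta$. The same two lemmas, with $y=x$, show that each iterate maps $D(x,\kappa r')$ into some small disk. So $x\notin\J(f)$, which proves \eqref{density}.

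Finally, let $x_1,\dots,x_N$ be $r$-separated points of $\J(f)\cap D(0,R)$, where $r<1<R$. Since $kh>2$, we have $\sum_iu_{x_i,r}(\zeta)\le C_Rr^{-h}$ for all $\zeta$. For $|\zeta|\le2R$ this follows by summing over the annuli of width $r$ around $\zeta$. For $|\zeta|>2R$ there are $O(r^{-2})$ terms, each $O(r^{kh})$. Integration against $\mu$ gives $N\eta_0\le C_Rr^{-h}$. Thus $p(f)\le h$, and \eqref{trivial} completes the proof.
\end{proof}

\begin{remark}\label{classB}
Choose points $z_k\to\infty$ with $|z_k|>4$ such that $\{1/z_k\}$ has upper box dimension $2$, and choose disjoint disks $D(z_k,\rho_k)$ with $\rho_k<1$. Put $f(z)=\sum b_k/(z-z_k)$, where $b_k>0$ and $\sum b_k/\rho_k<1$. Then $|f|<1$ outside the disks, and each value of modulus greater than one is taken once in each disk. So $f\in\B$. The inverse branches on $\{|z|\ge2\}$ contract by factors $O(b_k)$, so $d(f)$ is as small as we wish if the $b_k$ are small enough. On the other hand, the preimages of the poles give $p(f)=2$.
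\end{remark}

\subsection{The upper bound for the escaping set}

\begin{proof}[Proof of Theorem \ref{ineq}]
Write $h=h(f)$ and $p=p(f)$. Since $\Phi(h,2)=2$, we may assume that $p<2$. Then $f$ has no logarithmic singularity over $\infty$, by \cite[Theorem 1.4]{BRS}.

Let $R_0$ exceed the moduli of the finite singular values. Each component $U$ of $\{|f|>R_0\}$ is then bounded and contains one pole, of multiplicity $M$ say. There is a conformal map $\Theta:\D\to U$ with $f(\Theta(\omega))=R_0\omega^{-M}$. Fix $w_*\in\J(f)$ with $|w_*|>3R_0$, and put $D_*=D(w_*,|w_*|/3)$. Choose $R>2|w_*|$ so large that $D(0,R)$ contains the finitely many components $U$ which meet $\overline{D(0,R_0)}$. It suffices to estimate the dimension of the set $\I_R$ of escaping points whose whole orbit lies in $\{|z|>R\}$.

\medskip
\noindent\emph{Local picture.} Let $x\in\I_R$ and $n\ge0$. The component $U$ containing $f^n(x)$ can be pulled back univalently along the orbit of $x$, and all its pullbacks lie in $\{|z|>R_0\}$. We obtain a univalent map $\Psi:\D\to\C$ with $f^{n+1}(\Psi(\omega))=R_0\omega^{-M}$, and $x=\Psi(\omega_0)$ for some $\omega_0$. Put
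$$\delta=1-|\omega_0|,\qquad r=\delta|\Psi'(\omega_0)|,\qquad m=M\delta .$$
Then $m\ge1-|\omega_0|^M\ge1/2$. Since $D(x,r/4)\subset\Psi(\D)$ and $x\in\J(f)$, Montel's theorem gives $r\to0$ as $n\to\infty$. We claim the following, with constants independent of $x$ and $n$.
\begin{itemize}
\item[(a)] The disk $D(x,Cr)$ contains $\gtrsim m^2$ points of $\J(f)$ at mutual distances $\gtrsim r/m$.
\item[(b)] There are branches $\psi_l$ of $f^{-n-1}$ which map $D_*$ onto disjoint subsets of $D(x,Cr)$ and satisfy $\sum_l|\psi_l'(w_*)|^h\gtrsim r^hm^{1-h}$.
\end{itemize}
By \eqref{perfect}, every disk in $\D$ whose radius is a large constant times $1/M$ meets $\Psi^{-1}(\J(f))$. Koebe's theorem on $D(\omega_0,\delta/2)$ now gives (a) for large $m$. For bounded $m$ the point $x$ itself suffices.

To prove (b), note that the solutions $\omega_l$ of $R_0\omega^{-M}=w_*$ divide a circle $\Gamma$ into $M$ arcs. This circle surrounds $\omega_0$ and has distance $\asymp1/M$ from $\partial\D$. Each $\omega_l$ gives a branch $\psi_l$ with $\psi_l(w_*)=\Psi(\omega_l)$. The arcs and the sets $\Psi^{-1}(\psi_l(D_*))$ have bounded hyperbolic diameter in $\D$. So $\Psi$ maps an arc ending at $\omega_l$ to a curve of length $\asymp|\psi_l'(w_*)|$.

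Let $\alpha=\{\omega\in\Gamma:|\arg(\omega/\omega_0)|\le\delta\}$. It meets $O(m)$ of the arcs. Move $\omega_0$ to $0$ by an automorphism of $\D$ and apply Lemma \ref{arc}. We find a subarc of $\Psi(\alpha)$ of diameter $\gtrsim r$ within distance $O(r)$ of $x$. Thus $O(m)$ of the branches satisfy $\sum|\psi_l'(w_*)|\gtrsim r$. Their images lie in $D(x,Cr)$ by Koebe's theorem, because $\dist(x,\partial\Psi(\D))\lesssim r$. H\"older's inequality gives (b).

\medskip
\noindent\emph{Counting.} Let $p<t<2$, and choose a disk meeting $\J(f)$ in a set of upper box dimension less than $t$. All but countably many points of $\C$ have a neighbourhood $N$ on which inverse branches of iterates are defined, one with values in this disk and one with values in $D(w_*,|w_*|/7)$. We may assume that both are bi-Lipschitz. Then $\J(f)\cap N$ has upper box dimension less than $t$. Moreover, by \eqref{bowen} and Koebe's theorem,
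$$\sum|\psi'(w_*)|^h\lesssim1$$
for any family of inverse branches $\psi$ mapping $D_*$ onto disjoint subsets of $N$.

Let $N'$ be a compact subset of $N$ and let $\rho$ be a small power of $2$. Consider the points $x\in\I_R\cap N'$ for which some $n$ gives $\rho/2<r\le\rho$. Choose a maximal collection of them such that the disks $D(x,2C\rho)$ are disjoint, and put
$$m_0=\rho^{-(t-h)/(1+h-t)}.$$
By (b), the number of chosen points with $m\le m_0$ is $\lesssim\rho^{-h}m_0^{h-1}$. By (a), the number with $2^lm_0<m\le2^{l+1}m_0$ is $\lesssim\rho^{-t}(2^lm_0)^{t-2}$. Since
$$\rho^{-h}m_0^{h-1}=\rho^{-t}m_0^{t-2}=\rho^{-\Phi(h,t)},$$
the points under consideration are covered by $O(\rho^{-\Phi(h,t)})$ disks of radius $O(\rho)$. Every point of $\I_R\cap N'$ is covered for infinitely many $\rho$. Hence $\dim(\I_R\cap N')\le\Phi(h,t)$. Countably many sets $N'$ cover all but countably many points, and we let $t\to p$.
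\end{proof}

\section{Construction of Speiser functions}\label{constr}

Fix $a,h,d,p$ as in Theorem \ref{real}. The function will have many critical points of high multiplicity, arranged along the circles of a Cantor-like family. Their number, size and multiplicity will determine $h$, $d$ and $p$. When $a<h$, their distance from the origin will determine $a$.

\subsection{A quasi-meromorphic model}

We view $\{|z|\ge1\}$ as a half-cylinder with coordinate $\log z$. Squares and widths refer to this coordinate. A \emph{row of level} $i\ge0$ is an annulus centred at $0$ which is cut into a ring of $2^{i+3}$ squares, one cut lying on the positive real axis. Suppose that the half-cylinder is filled with rows, beginning at level $0$, such that adjacent levels differ by at most one. Suppose also that each row has a \emph{weight}, which is a power of $2$, and that the ratios of adjacent weights are bounded.

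The squares and the unit disk are called \emph{cells}; the disk gets the weight of the first row. The corners of the squares are the \emph{vertices}. They divide the boundaries of the cells into \emph{edges}, so a square next to a finer row has more than four edges. Join the centre of each cell to the midpoints of its edges. This cuts the plane into quadrilaterals, whose corners are a centre, a midpoint, a vertex and a midpoint.

Map each quadrilateral $Q$ onto the unit square, preserving orientation, and affinely on both sides of the diagonal from the centre to the vertex. In the unit disk use a bi-Lipschitz map with constant speed on the sides instead. Then map the square conformally onto the strip $\{0\le\im\le1\}$, so that the centre goes to $-\infty$, the vertex to $+\infty$, and the midpoints to $0$ and $i$. Denote the composition by $x_Q+iy_Q$, and put
$$G_0=\exp\big(2\pi(Mx_Q+iky_Q)\big)\qquad\text{on }Q.$$
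Here $k$ is the weight of the cell containing $Q$. Where $x_Q\le0$ we take $M=k$. Where $x_Q\ge0$ we take $M$ to be the largest weight of a cell at the vertex of $Q$.

By the symmetries of the square, these definitions agree on common sides. So $G_0$ is quasi-meromorphic, with dilatation bounded in terms of the ratios of adjacent weights. It is meromorphic in every row whose two neighbours have the same level and weight as the row itself. It branches only at the centres, midpoints and vertices, where its values are $0$, $1$ and $\infty$. Each component of the preimage of a sufficiently small disk lies in the union of the quadrilaterals around one such point. In particular, $G_0$ has no asymptotic values.

The components of $\{|G_0|>1\}$ are called \emph{tiles}. There is one around each vertex. We assign each tile $\tau$ to one of the rows that it meets. Its \emph{size} is $s=s_\tau=2^{-i}$, where $i$ is the level of that row. Its \emph{degree} $m=m_\tau$ is the degree of $G_0$ on $\tau$, which is comparable to the weight.

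\subsection{Choice of the rows}

The rows are grouped into consecutive \emph{blocks}, indexed by $j\ge1$. Put
$$b_j=d\ \text{ if }j\equiv1 \!\!\pmod 3,\qquad b_j=a\ \text{ if }j\equiv2\!\!\pmod 3\text{ and }a\ge h,$$
and $b_j=p$ in all other cases. Thus $h\le b_j\le p$. Define
$$\lambda_j=\frac{b_j-h}{h-1},\qquad\ell_j=\lceil\log j\rceil+3,\qquad\beta_j=(b_j-1)\Big(1-\frac1{\ell_j}\Big),$$
so that $b_j+\lambda_j=(1+\lambda_j)h$ and $0<\beta_j<1$. Let $L_j$ be the total width of the blocks before block $j$. The \emph{depth} of block $j$ is $n_j=\lceil N_j/(1+\lambda_j)\rceil$, where
$$N_j=j^2\quad\text{if }a\ge h,\qquad N_j=j^{2/3}+\frac{aL_j}{(h-a)\log2}\quad\text{if }a<h .$$

For $0\le i\le n_j$, let $P_i$ be a string of $(i+\ell_j)^3$ rows of level $i$ and weight $2^{\lfloor\sqrt j+\lambda_ji\rfloor}$. Put $W_{n_j}=P_{n_j}$, and for $i<n_j$ put
$$W_i=P_iW_{i+1}P_i\qquad\text{or}\qquad W_i=P_iW_{i+1}P_iW_{i+1}P_i,$$
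according as $\lfloor\beta_j(i+1)\rfloor-\lfloor\beta_ji\rfloor$ is $0$ or $1$. Block $j$ is the string $W_0$.

It contains $2^{\lfloor\beta_ji\rfloor}$ copies of $W_i$, and hence $\asymp(i+\ell_j)^32^{(1+\beta_j)i}$ cells of level $i$. Since $1-\beta_j\ge1/\ell_j$, we have
\begin{equation}\label{width}
\ell_j^3\lesssim L_{j+1}-L_j\lesssim\ell_j^4,\qquad\text{and so}\qquad j^{2/3}\lesssim n_j\lesssim j^2 .
\end{equation}
Summing over the tiles of block $j$ gives
\begin{equation}\label{sigma}
\Sigma_j(t):=\sum_\tau s^tm^{1-t}\asymp2^{(1-t)\sqrt j}\sum_{i\le n_j}(i+\ell_j)^3\,2^{\,i\left((1+\lambda_j)(h-t)-(b_j-1)/\ell_j\right)} .
\end{equation}
In particular $\Sigma_j(h)\lesssim\ell_j^42^{(1-h)\sqrt j}$. Therefore $\sum_j\Sigma_j(t)<\infty$ for $t\ge h$.

Next let $\sigma>0$ be small and $j_0$ large. Consider the blocks $j\ge j_0$ with $j\equiv1\pmod 3$ and, if $a\ge h$, also those with $j\equiv2\pmod 3$. In each copy of $P_{n_j}$ choose a circle separating two rows in the middle, and \emph{mark} the tiles whose vertices lie on it. The mark is the number
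$$c=2+\sigma\quad\text{if }j\equiv1,\qquad c=2\quad\text{if }j\equiv2 .$$
Such a block has $\asymp2^{(1+\beta_j)n_j}$ marked tiles, with
\begin{equation}\label{marked}
s=2^{-n_j},\qquad m\asymp2^{\sqrt j+\lambda_jn_j}=2^{(\lambda_j+o(1))n_j}.
\end{equation}

Let $A_c$ be a quasiconformal self-map of $\hc\setminus\D$ which is the identity on $\partial\D$ and equals $c+1/w$ for $|w|\ge10$. Put $G=A_c\circ G_0$ on the tiles with mark $c$, and $G=G_0$ elsewhere. By the measurable Riemann mapping theorem,
$$G=g\circ\varphi,$$
with $g$ meromorphic and $\varphi$ quasiconformal. We normalise so that $\varphi(0)=0$ and $D(0,3)$ is the largest disk about $0$ on which $|g|<1$. The function $g$ has no asymptotic values, and its critical values lie in $\{0,1,\infty,2,2+\sigma\}$. The dilatation of $\varphi$, and all constants in this section, can be taken independent of $\sigma$ and $j_0$.

\subsection{Distortion estimates}

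\begin{lemma}\label{global}
We have $\log|\varphi(z)|\sim\log|z|$ as $z\to\infty$. If $z$ lies in a row of level $i$ and $2^{-i}\lesssim r\le1/2$, then
$$\diam\varphi(D(z,r|z|))\asymp r|\varphi(z)| .$$
\end{lemma}

\begin{proof}
Call a row \emph{exceptional} if it is the first or last row of a string $P_i$, or if it meets a marked tile. Each string $P_i$ has at most four such rows. Outside these rows and $\D$, the map $\varphi$ is conformal. The exceptional rows make up a fraction $O(\ell_j^{-3})$ of the width of block $j$, and this width is $o(L_j)$. So the first claim follows from Lemma \ref{twb} with centre $0$.

The second claim holds for $r=1/2$ by quasisymmetry. It therefore suffices to bound the integral in Lemma \ref{twb}. An exceptional row of level $i'$ at cylindrical distance $x$ from $z$ contributes $O(2^{-i'}/\max(x,2^{-i}))$. Thus the string $P_i$ containing $z$ and its two neighbours contribute $O(1)$.

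Any other string $P_{i'}$ is separated from $z$ by an adjacent string of level $i'$ or $i'\pm1$. All these strings have width $\gtrsim(i'+1)^32^{-i'}$. So the $l$-th nearest of the remaining strings of level $i'$ has distance $\gtrsim l(i'+1)^32^{-i'}$ from $z$, and only $l\lesssim2^{i'}$ is relevant. The total contribution is $\lesssim\sum_{i'}(i'+1)^{-2}$.
\end{proof}

Put $g_0=G_0\circ\varphi^{-1}$. Then $g_0=g$ on the images of unmarked tiles, and $g=c+1/g_0$ on the part of the image of a marked tile where $|g_0|>10$. On these sets define
$$\varrho(z)=\left|\frac{g_0(z)}{z\,g_0'(z)}\right| .$$
Let $Z_0=g^{-1}(\{1,-1,i\})$.

\begin{lemma}\label{local}
Let $0<t<2$, and let $\tau$ be a tile of size $s$ and degree $m$. Let $3/2\le|Y|<\infty$, with $|Y|\ge20$ if $\tau$ is marked. Then the $m$ solutions $z\in\varphi(\tau)$ of $g_0(z)=Y$ satisfy
$$\varrho(z)\gtrsim\frac sm|Y|^{-1/m},\qquad\sum_z\varrho(z)^t\lesssim s^tm^{1-t}|Y|^{-t/m}.$$
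Moreover, for $0<r\le s$, the set $Z_0\cap\varphi(\overline\tau)$ can be covered by $O(s/r)$ disks of the form $D(z,r|z|)$.
\end{lemma}

\begin{proof}
The function $g_0^{-1/m}$ has a conformal inverse $\Theta$. It is defined on $\D$ if $\tau$ is unmarked, and on $D(0,10^{-1/m})$ if $\tau$ is marked, in which case $m$ is large. By Lemma \ref{global}, quasisymmetry and Koebe's theorem,
\begin{equation}\label{theta}
|\Theta'(\omega)|\asymp s|\Theta(\omega)|\qquad\text{for }|\omega|\le1/2 .
\end{equation}
This gives both estimates when $\log|Y|\ge m$.

For the remaining case let $o$ be the midpoint of an edge, and let $k$ be the weight of an adjacent cell. In the interior of the union of the four quadrilaterals at $o$,
$$\xi=(k^{-1}\log G_0)^{1/2},\qquad\xi(o)=0,$$
is a quasiconformal coordinate. Up to similarities of the cylinder, only finitely many different maps $\xi$ occur. Fixed compact parts of boundedly many of these charts cover $\{z\in\overline\tau:\log|G_0(z)|\le m\}$. We work in one such part, where $k\asymp m$.

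The map $H=\varphi\circ\xi^{-1}$ satisfies $g_0(H(\xi))=\exp(k\xi^2)$. It is conformal except in marked tiles, and there it is conformal outside $E=\{0\le\re\xi^2\le k^{-1}\log10\}$. Put $\delta(\xi)=1/(\sqrt k+k|\xi|)$. For $\rho\ge\delta(\xi)$, the area of $E\cap D(\xi,\rho)$ is $\lesssim\rho\,\delta(\xi)$ if $\rho\le|\xi|/2$, and $\lesssim k^{-1}\log(2+k\rho^2)$ otherwise. Summing over dyadic $\rho$ shows that the integral in Lemma \ref{twb} is bounded. With Lemma \ref{global} we get
\begin{equation}\label{H}
\diam H(D(\xi,\rho))\asymp\rho\,s\,|H(\xi)|\qquad\text{for }\delta(\xi)\lesssim\rho\le\rho_0,
\end{equation}
where $\rho_0>0$ is a constant.

At a solution of $g_0=Y$, the map $H$ is conformal in a disk of radius $\asymp\delta(\xi)$. Hence $|H'(\xi)|\asymp s|H(\xi)|$ and $\varrho\asymp s/(k|\xi|)$, which gives the lower bound. The solutions satisfy $k\xi^2=\log Y+2\pi il$, where $\log Y$ is the principal value and $|l|\lesssim k$. Thus $k|\xi|^2\gtrsim1+|l|$, and
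$$\sum\varrho^t\lesssim\Big(\frac sk\Big)^t\sum_{|l|\lesssim k}\Big(\frac k{1+|l|}\Big)^{t/2}\lesssim s^tk^{1-t}.$$

Finally, the points of $Z_0$ correspond to points on the two lines $\re\xi^2=0$, separated by distances $\gtrsim\delta(\xi)$. Those with $\delta(\xi)\le r/s$ lie in $O(s/r)$ disks of radius $r/s$, to which \eqref{H} applies. There are only $O(s/r)$ other points.
\end{proof}

\subsection{The function $f$}

Fix a solution of $G_0=2$ in a tile of the first block, and let $v$ be its image under $\varphi$. Then $v$ is a simple zero of $g-2$ with $|v|>3$. By compactness of normalised quasiconformal maps, $|v|\asymp1$ and $|g'(v)|\asymp1$. We define
$$f=\frac{\varepsilon}{g-2},\qquad\varepsilon=\sigma v,$$
with $\sigma$ so small that $|\varepsilon|<1/40$.

The function $f$ has no asymptotic values, and its critical values lie in $\{-\varepsilon/2,-\varepsilon,0,\infty,v\}$. The critical point in a tile with mark $2$ is a pole. The critical point in a tile with mark $2+\sigma$ is mapped to $v$, which is a simple pole.

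Since $|f|\le|\varepsilon|$ on $D(0,3)$, this disk lies in an attracting basin. The postsingular set is contained in $\overline{D(0,|\varepsilon|)}\cup\{v,\infty\}$. By the classification of Fatou components for Speiser functions \cite[Section 4]{Ber}, the basin is the whole Fatou set. So $\J(f)$ consists of the points whose orbits never enter $\overline\D$, and $|f|\ge3$ on $\J(f)$.

\section{Dimensions of the constructed functions}\label{dims}

\subsection{Upper bounds}

Let $\Omega=\{|z|>1\}\setminus\{v\}$. In this subsection diameters, derivatives $\|\cdot\|$ and the area element $dA_v$ refer to the metric $|dz|/|z-v|$. There is $c_0>0$ such that, for $w\in\Omega$, all inverse branches of all iterates are defined on $D(w,2c_0|w-v|)$. They omit $v$, so they have bounded distortion in this metric on $D(w,c_0|w-v|)$.

If $h=2$, then $d=p=2$ and the upper bounds in this subsection are trivial. So assume that $h\le t<2$, and put
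$$\LL_t^n1(w)=\sum_{f^n(z)=w}\|(f^n)'(z)\|^{-t},\qquad w\in\Omega .$$

The equation $f(z)=w$ means $g(z)=2+\varepsilon/w$. One solution $z=\psi_0(w)$ is close to $v$. It satisfies $|\psi_0(w)-v|\asymp|\varepsilon/w|$ and $\|f'(z)\|^{-1}\asymp|w-v|/|w|$. The other solutions satisfy $|z-v|\asymp|z|$. They solve $g_0=Y$ with $Y$ as in Lemma \ref{local}, and $f'=-g'f^2/\varepsilon$ gives the following values.
$$\begin{array}{l|c|c}
\text{tile}&\|f'(z)\|^{-1}\asymp&|Y|^{-1}\asymp\\ \hline
\text{unmarked}&\varrho(z)\,|\varepsilon|\,|w-v|/|w|^2&1\\
\text{mark }2&\varrho(z)\,|w-v|/|w|&|\varepsilon|/|w|\\
\text{mark }2+\sigma&\varrho(z)/|w|&|\varepsilon|\,|w-v|/|w|
\end{array}$$
Put $\varkappa(w)=|w-v|/|w|^2$ and
$$B_t(x)=|\varepsilon|^tx^t\sum_{\text{all }\tau}s^tm^{1-t}+\sum_{\text{marked }\tau}s^tm^{1-t}x^{t/m}.$$
By Lemma \ref{local}, the solutions other than $\psi_0(w)$ contribute $\lesssim B_t(\varkappa(w))$ to $\LL_t1(w)$. Hence $\LL_t1(w)\lesssim B_t(\varkappa(w))+(|w-v|/|w|)^t$, which is bounded. Both $\varkappa(w)$ and $\varkappa(\psi_0(w))$ are $\lesssim1/|w|$. Applying the estimate twice, we obtain
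\begin{equation}\label{L2}
\LL_t^21(w)\lesssim B_t(\varkappa(w))+\LL_t1(\psi_0(w))\lesssim B_t(1/|w|).
\end{equation}
The constants do not depend on $\sigma$ or $j_0$, and $B_h(1)\to0$ as $\sigma\to0$ and $j_0\to\infty$, by \eqref{sigma}. We now fix $\sigma$ and $j_0$ such that $\LL_h^21\le1/2$. Then
\begin{equation}\label{decay}
\LL_t^n1\lesssim2^{-n/2}\qquad\text{on }\Omega,\quad h\le t<2 .
\end{equation}
We also require that the images of the marked tiles, and the components of $\{|g-2|<|\varepsilon|\}$ not containing $v$, have diameter much smaller than $c_0$. From now on constants may depend on $f$.

\medskip
\noindent\emph{The hyperbolic dimension.} A compact invariant expanding set lies in $\Omega$, so it is covered by finitely many disks $D(w,c_0|w-v|)$. Pulling these back and using \eqref{decay} gives $h(f)\le h$.

\medskip
\noindent\emph{The Hausdorff dimensions.} Let $\mathcal E$ be a family of subsets of $\Omega$, of diameter much smaller than $c_0$, with $\sum_{E\in\mathcal E}(\diam E)^t<\infty$. By \eqref{decay}, the $t$-th powers of the diameters of all their pullbacks are summable. So the points whose orbits visit $\bigcup\mathcal E$ infinitely often form a set of dimension at most $t$.

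First let $\mathcal E$ consist of the images of the marked tiles and of the components of $\{|g-2|<|\varepsilon|\}$ in the images of the unmarked tiles, except the component containing $v$. Each of these components has diameter $\lesssim\varrho(z)$, where $z$ is its pole. So they contribute $\lesssim\sum_j\Sigma_j(t)<\infty$. The marked tiles of block $j$ contribute $\lesssim2^{(b_j-t)n_j}$, which is summable for $t>d$. A point of $\J(f)$ which visits $\bigcup\mathcal E$ only finitely often is a preimage of $\infty$ or of the fixed point of the contraction $\psi_0$. There are only countably many such points, so $d(f)\le d$.

If $a\ge h$, let $\mathcal E$ consist instead of the images of the tiles with mark $2$ and of the components of $\{|f|>2|v|\}$ in the images of the other tiles, again except the one containing $v$. Each of these components is mapped univalently onto $D(2,\sigma/2)$ by $g$, and the inverse extends to $D(2,\sigma)$. So the same estimates apply for $t>a$. Every escaping orbit eventually stays in $\bigcup\mathcal E$. Hence $a(f)\le a$.

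\medskip
\noindent\emph{The packing dimension.} We may assume that $p<t<2$. Put
$$\delta(z)=\frac{\dist(z,\J(f))}{|z-v|},\qquad V=\{w\in\Omega:|f(w)|\le1\}.$$
For $w\in V$ we have $|w-v|\asymp|w|$. The function $g$ omits three values on $D(w,\dist(w,Z_0))$, and $|f|\ge3$ on $\J(f)$. So Montel's theorem gives $\dist(w,\J(f))\gtrsim\dist(w,Z_0)$.

If $w$ lies in the image of a cell of level $i$, then the nearest point of $Z_0$ is on the boundary of the image of one of boundedly many tiles, all of size $\asymp2^{-i}$. By the last part of Lemma \ref{local}, and since $t>1$, the integral of $\delta^{t-2}dA_v$ over the part of $V$ in the image of this cell is $\lesssim2^{-it}$. As $t>p\ge b_j$, the sum over block $j$ is $\lesssim\ell_j^3$. On the image of this block $\log|w|\gtrsim j$. Therefore
$$\int_V\delta^{t-2}|w|^{-t/m}\,dA_v\lesssim m\log^3(2m)\qquad\text{for }m\ge1,$$
and \eqref{L2} yields
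\begin{equation}\label{whit}
\int_V\delta^{t-2}\,\LL_t^21\,dA_v\lesssim\sum_j\Sigma_j(t)+\sum_{\text{marked }\tau}s^tm^{2-t}\log^3(2m).
\end{equation}
By \eqref{marked}, block $j$ contributes $2^{(b_j+2\lambda_j-(1+\lambda_j)t+o(1))n_j}$ to the last sum. For a block with marked tiles we have $b_j\le d\le\Phi(h,p)$, and the inequality $b_j\le\Phi(h,p)$ is equivalent to
$$\frac{b_j+2\lambda_j}{1+\lambda_j}=h+\frac{b_j-h}{b_j-1}\le p .$$
So the right side of \eqref{whit} is finite.

Let $\Delta$ be a closed disk around a repelling periodic point, so small that $\Delta$, $f(\Delta)$ and $f^2(\Delta)$ lie in $\Omega$. For $z\in\Delta\setminus\J(f)$ there is a unique $n\ge2$ with $f^n(z)\in V$. By Koebe's theorem, $\delta(z)\gtrsim\delta(f^n(z))/\|(f^n)'(z)\|$. Also $\J(f)$ has zero area, as $d(f)\le d<2$. A change of variables and \eqref{decay} give
$$\int_\Delta\delta^{t-2}\,dA_v\lesssim\sum_{n\ge2}\int_V\delta^{t-2}\,\LL_t^n1\,dA_v\lesssim\int_V\delta^{t-2}\,\LL_t^21\,dA_v<\infty .$$
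So the $r$-neighbourhood of $\J(f)$ meets $\Delta$ in area $O(r^{2-t})$. This proves $p(f)\le p$.

\subsection{Lower bounds}

Let $\tau$ be a marked tile in block $j$, of size $s$ and degree $m$, with $j$ large. Put $F=f$ if its mark is $2$, and $F=f^2$ if its mark is $2+\sigma$. Near the critical point in $\varphi(\tau)$ we have $F=T(1/g_0)$, where $T$ is one of two fixed functions with a simple pole at $0$. Write $T^{-1}(e^\xi)=e^{-\xi-E(\xi)}$. Then $E$ is bounded and $E'\to0$ as $\re\xi\to\infty$. With $\Theta$ as in \eqref{theta}, define
$$\Lambda_\tau(\xi)=\Theta\big(e^{-(\xi+E(\xi))/m}\big)\qquad\text{on }\ Q_m=\{m\le\re\xi\le2m,\ 0\le\im\xi\le m\}.$$
By Koebe's theorem, $\Lambda_\tau$ maps $Q_m$ into $\varphi(\tau)$ and satisfies
\begin{equation}\label{mag}
F\circ\Lambda_\tau=\exp,\qquad\frac{|\Lambda_\tau(\xi)-\Lambda_\tau(\xi')|}{|\Lambda_\tau(\xi)|}\asymp\frac sm\,|\xi-\xi'| .
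\end{equation}
We say that a block is \emph{visible} from $\tau$ if its image lies in $\{e^m<|z|<e^{2m}\}$. By \eqref{width} and Lemma \ref{global}, each residue class modulo $3$ contains $\gtrsim m/\log^4m$ visible blocks. Their indices $j'$ are $\gtrsim m/\log^4m$. In particular $j'>j$, because $m\gtrsim2^{\sqrt j}$.

\medskip
\noindent\emph{The packing and hyperbolic dimensions.} Let $\tau$ have mark $2+\sigma$. Choose a visible block $j'\equiv0\pmod3$, and put $n=n_{j'}$ and $\lambda=\lambda_{j'}$. We let $j\to\infty$. Then $n\gtrsim m^{1/2}$, whereas $L_j$, $n_j$ and $\log m$ are $O(\log^4m)$. So $\Lambda_\tau$ changes distances only by factors $2^{o(n)}$, if we use the chordal metric in its range.

Block $j'$ has $2^{(p+o(1))n}$ tiles of size $2^{-n}$ and degree $2^{(\lambda+o(1))n}$, and the image of each contains poles of $f$. Choose one pole from each image and apply $\Lambda_\tau\circ\log$. By Lemma \ref{global}, we obtain $2^{(p+o(1))n}$ points of $\J(f)\cap\varphi(\tau)$ at mutual chordal distances at least $2^{-(1+o(1))n}$. So the part of $\J(f)$ in any neighbourhood of $\infty$ has upper box dimension at least $p$ in the chordal metric. Preimages of $\infty$ are dense in $\J(f)$. Near each of them, an iterate of $f$ is a Lipschitz map onto a neighbourhood of $\infty$. Hence $p(f)\ge p$.

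The images of these tiles contain $2^{(p+\lambda+o(1))n}$ poles in all. Each pole gives a branch of $f^{-1}$ on the disk $\{|z|\ge2\}\cup\{\infty\}$, and the images of these branches are disjoint. By Lemma \ref{local} their derivatives, measured from the chordal to the cylindrical metric, are at least $2^{-(1+\lambda+o(1))n}$. Composing with $\Lambda_\tau\circ\log$ gives branches of $f^{-3}$ which map this disk into its interior. Now \eqref{bowen} shows that
$$h(f)\ge\frac{p+\lambda}{1+\lambda}=h .$$

\medskip
\noindent\emph{The Hausdorff dimensions.} Let $b=d$ and consider the blocks $j\equiv1\pmod 3$; or let $b=a\ge h$ and consider the blocks $j\equiv2\pmod 3$. Fix $1<t<b$. Balls $B(z,r)$ will refer to the metric $|dz|/|z|$.

Suppose that for all $j\ge j_1$ in the chosen class we have a probability measure $\nu_j$, carried by the images of the closed marked tiles of block $j$, such that
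\begin{equation}\label{frost}
\nu_j(B(z,r))\le Ar^t\qquad\text{for all }z\text{ and }r,
\end{equation}
where $A\ge1$. We construct a new sequence of this kind.

Let $\tau$ be a marked tile in block $j$. Add up the measures $\nu_{j'}$ over the blocks of the class visible from $\tau$, and lift the sum by $\exp$ to $Q_m$. The lifted measure has total mass $\gtrsim m^2/\log^4m$. A disk of radius $\rho\le1$ has mass $\lesssim\min(1,A\rho^t)$. Hence a disk of radius $\rho\ge1$ has mass $\lesssim\min(\rho,m)^2\le m^{2-t}\rho^t$. Normalise this measure and push it forward by $\Lambda_\tau$. By \eqref{mag}, the result $\nu_\tau$ satisfies
\begin{equation}\label{nutau}
\nu_\tau(B(z,r))\lesssim A\,(\log m)^4\,(r/s)^t .
\end{equation}

Let $\nu_j'$ be the average of $\nu_\tau$ over the marked tiles of block $j$. A ball of radius $r\le s$ meets the images of boundedly many of these tiles. So
$$\nu_j'(B(z,r))\lesssim A\,s^{1+\beta_j-t}(\log m)^4\,r^t .$$
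The factor $s^{1+\beta_j-t}(\log m)^4$ tends to zero as $j\to\infty$, by \eqref{marked} and because $1+\beta_j\to b$.

Now let $s\le r\le1$, and choose $i$ with $r\asymp2^{-i}$. By Lemma \ref{global}, a ball of radius $r$ meets marked tiles from boundedly many copies of $W_i$. In each copy it meets a fraction $O(r)$ of the marked tiles. So its $\nu_j'$-measure is $\lesssim r^{1+\beta_j}\le r^t$, with a constant independent of $A$. Thus $(\nu_j')$ satisfies \eqref{frost} again, provided $A$ and $j_1$ are large.

To start the process, take for $\nu_\tau$ the normalised area on $\varphi(\tau)$. It satisfies \eqref{nutau}, so the averages satisfy \eqref{frost}. Repeat the construction, and take a weak limit of the measures obtained for one fixed $j$. The limit satisfies \eqref{frost}. Only finitely many blocks are visible from each tile, so the limit is carried by a nested intersection of compact sets. The $F$-orbit of each point in this intersection runs through images of marked tiles in blocks of strictly increasing index. Such points belong to $\J(f)$, and to $\I(f)$ if $F=f$. The mass distribution principle now gives $d(f)\ge d$, and also $a(f)\ge a$ when $a\ge h$.

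\subsection{Escaping sets of dimension less than $h$}

Suppose that $a<h$. Then no tile has mark $2$, so $\infty$ is not a singular value of $f$. Block $j$ contains $\Sigma_j(0)=e^{O(L_j)}$ poles, and they satisfy $\log|z|\sim L_j$. The Nevanlinna proximity function of $f$ is bounded, by a theorem of Teichm\"uller \cite[Proposition 7.1]{BRS}. Hence $f$ has finite order, and Theorem \ref{mu} applies.

The residue at a pole $z$ has modulus $\asymp|z|\varrho(z)$. Let $0<t<h$. By \eqref{sigma} we have $\Sigma_j(t)=2^{(h-t+o(1))N_j}$. By the two estimates in Lemma \ref{local} and the choice of $N_j$, block $j$ contributes
$$e^{-(t+o(1))L_j}\,\Sigma_j(t)=\exp\left(\Big(\frac{h(a-t)}{h-a}+o(1)\Big)L_j\right)$$
to the series in Theorem \ref{mu}. Since $L_j\gtrsim j$, the series converges for $t>a$ and diverges for $t<a$. Thus $a(f)=a$. This completes the proof of Theorem \ref{real}.

\subsection{The possible triples}

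\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
All the conditions are necessary, by \eqref{trivial} and Theorems \ref{low} and \ref{ineq}. Here we use that $d(f)\le1$ implies $h(f)\le1$.

If $0\le a\le d\le1$ and $d>0$, Theorem A provides $f\in\Sp$ with $a(f)=a$ and $d(f)=d$. Theorem \ref{low} then gives $h(f)=p(f)=d$. This settles the first case in each of the three statements.

In the second case we apply Theorem \ref{real}. We take $d=\max(a,h)$ for Theorem \ref{main}, $h=d$ for part $(1)$ of the corollary, and $p=2$ for part $(2)$.
\end{proof}

\end{document}
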